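\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sym}[1]{(#1)_{\mathrm{sym}}}
\newcommand{\skw}[1]{(#1)_{\mathrm{skw}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Hd}{H^1_{0,\mathrm{div}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
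\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}

\title{Viscoelastoplastic two-phase flows without stress diffusion:\\
global weak solutions up to the sharp-interface limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the Cahn--Hilliard model of Cheng, Lasarzik and Thomas for two incompressible viscoelastoplastic fluids with different densities in three dimensions. Without stress diffusion, these authors obtained dissipative and energy-variational solutions for an interface thickness $\eps>0$. We construct global weak solutions for every $\eps\geq0$, including the sharp-interface case. The evolution law of the stress holds in the sense of distributions, and an integrable plastic strain rate obeys the non-smooth flow rule almost everywhere. As $\eps\to0$, the stress and the velocity gradient converge strongly along a subsequence. The limit solves a viscoelastoplastic Navier--Stokes/Mullins--Sekerka system with surface tension in the varifold sense. The main tool is a pointwise bound on the oscillations of the velocity gradient which tolerates discontinuous density and viscosity. The plastic potential may depend on the phase, but we assume that the phases share one set of admissible stresses. A counterexample shows that the flow rule can be lost as $\eps\to0$ if this assumption is dropped.
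\end{abstract}

\tableofcontents

\section{Introduction}

Over millions of years, the lithosphere and the mantle beneath it flow like fluids. Rock also stores elastic stress and yields once this stress reaches a threshold, so geodynamical simulations use viscoelastoplastic rheologies, see~\cite{MDM}. Different rocks meet along boundaries that are very thin on the scale of a plate, and the density and the rheological parameters jump across them. A phase-field description of such flows therefore needs a theory that survives when the interface thickness tends to zero.

We study the model of Cheng, Lasarzik and Thomas~\cite{CLT} without stress diffusion. For a bounded domain $\Omega\subseteq\R^3$, the equations in $Q:=\Omega\times(0,T)$ are
\begin{subequations}\label{sys}
\begin{align}
\partial_t(\rho v)+\Div(v\otimes(\rho v+J))-\Div\big(\eta(\vp)S+2\nu(\vp)\sym{\nabla v}\big)+\nabla\pi&=f-\vp\nabla\mu,\label{sys-v}\\
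\Div v&=0,\\
\partial_tS+v\cdot\nabla S+S\skw{\nabla v}-\skw{\nabla v}S+\xi&=\eta(\vp)\sym{\nabla v},\label{sys-S}\\
\xi&\in\partial P(x,\vp,S),\label{sys-xi}\\
\partial_t\vp+v\cdot\nabla\vp&=\Delta\mu,\label{sys-phi}\\
\eps^{-1}W'(\vp)-\eps\Delta\vp&=\mu.\label{sys-mu}
\end{align}
\end{subequations}
We impose $v=0$ and $\vec n\cdot\nabla\vp=\vec n\cdot\nabla\mu=0$ on $\partial\Omega$, and we prescribe initial values $(v_0,S_0,\vp_0)$.

In the momentum balance~\eqref{sys-v}, $v$ is the velocity and $f$ an external load. The capillary force $-\vp\nabla\mu$ differs from the Korteweg force $-\eps\Div(\nabla\vp\otimes\nabla\vp)$ by a gradient, which is included in the pressure $\pi$. As in~\cite{AGG}, the density and the diffusive mass flux are
\begin{equation}\label{rho}
\rho=\frac{\rho_1+\rho_2}2+\frac{\rho_2-\rho_1}2\vp,\qquad J=-\frac{\rho_2-\rho_1}2\nabla\mu,\qquad\text{so that}\quad\partial_t\rho+\Div(\rho v+J)=0.
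\end{equation}
Equation~\eqref{sys-S} transports the symmetric, trace-free internal stress $S$ with the Zaremba--Jaumann rate. The flow rule~\eqref{sys-xi} ties the plastic strain rate $\xi$ to a convex potential $P$, which is infinite beyond the yield stress. Equations~\eqref{sys-phi}--\eqref{sys-mu} form a Cahn--Hilliard system for the phase field $\vp$ and the chemical potential $\mu$, with a singular potential $W$.

Suppose that $W$ has two wells $\pm\beta$. In the sharp-interface system, which we call the case $\eps=0$, the phase field takes only the values $\pm\beta$. Equation~\eqref{sys-mu} is then replaced by the Gibbs--Thomson relation $2\beta\mu=\sigma H$ on the interface, where $H$ is the mean curvature and $\sigma$ the surface tension, and \eqref{sys-phi} becomes a Mullins--Sekerka law. For every $\eps\ge0$, smooth solutions satisfy
\[
\frac{d}{dt}\Big(\int_\Omega\frac\rho2|v|^2+\frac12|S|^2\,dx+\E_\eps(\vp)\Big)+\int_\Omega2\nu(\vp)|\sym{\nabla v}|^2+\xi:S+|\nabla\mu|^2\,dx=\langle f,v\rangle_{H^1},
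\]
with the interfacial energy $\E_\eps$ defined in~\eqref{energy} below.

The first difficulty is the product $S\skw{\nabla v}$, since the energy gives only weak compactness of its factors. For one fluid, Eiter, Hopf and Mielke~\cite{EHM} added a stress diffusion $-\gamma\Delta S$, and the limit $\gamma\to0$ was taken in a relative energy inequality in~\cite{EHL}. For two fluids and $\gamma=0$, the main result of~\cite[Theorem~5.1]{CLT} gives dissipative solutions. The later paper~\cite{CLT2} refines these to energy-variational solutions and admits variable mobilities and the double-obstacle potential. In both concepts, \eqref{sys-S}--\eqref{sys-xi} are replaced by an inequality in which a regularity weight compensates for possible oscillations of $S$. For a single fluid with constant coefficients and linear relaxation, Lions and Masmoudi~\cite{LM} showed that such oscillations do not arise. They bounded the oscillations of $\nabla v$ by those of $S$ and applied Gronwall's lemma along the flow. This idea has been developed further, for instance in~\cite{Mas,BLW}, and it is our starting point.

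The second difficulty is specific to $\eps\to0$, where the density becomes discontinuous. For Newtonian fluids, weak convergence of $\nabla v$ suffices in this limit. It was carried out by Abels and R\"oger~\cite{AR} for equal densities and by Abels and Lengeler~\cite{AL} for different densities, building on Chen~\cite{Chen}. We need pointwise information on $\nabla v$, and this must be extracted from a momentum balance with a discontinuous coefficient under the time derivative and a flux $J$ that converges only weakly in $L^2$. For fixed $\eps>0$, pointwise convergence of the strain rate in a power-law model with different densities was obtained in~\cite{AB}.

Our goal is a theory of weak solutions for the whole range $\eps\geq0$. We prove the following.
\begin{itemize}
\item For $\eps>0$ there are global weak solutions for which \eqref{sys-S} holds in distributions and \eqref{sys-xi} holds a.e., with $\xi\in L^1(Q)$ (Theorem~\ref{thm-diffuse}).
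\item As $\eps\to0$, the fields $S$ and $\nabla v$ converge strongly along a subsequence (Theorem~\ref{thm-limit}). Consequently, the sharp-interface system has global weak solutions for large data, with arbitrary positive densities and viscosities and with \eqref{sys-S}--\eqref{sys-xi} valid in the same sense (Theorem~\ref{thm-sharp}). This is our main result. We know of no earlier existence result for this system.
\item These theorems use one hypothesis on $P$ beyond those of~\cite{CLT}, namely Assumption~\ref{as-P}(2): the phases have a common set of admissible stresses. The model potentials of~\cite{CLT,CLT2} are covered, see Remark~\ref{rem-P}. Without this hypothesis the limit $\eps\to0$ can violate the flow rule (Theorem~\ref{thm-counter}).
\end{itemize}
Two arguments carry the proof. Lemma~\ref{lem-divide} shows that the momentum balance can be divided by the rough density, up to an error of lower order. Proposition~\ref{prop-stress} identifies the flow rule along almost every particle trajectory, although we have no weak $L^1$-compactness of the plastic strain rates.

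\section{Notation, assumptions and weak solutions}

\subsection{Notation}
We write $\M$ for the symmetric trace-free $3\times3$ matrices and $u_\Omega$ for the mean value of $u$. A subscript $\mathrm{div}$ marks spaces of solenoidal fields, and $\Hd:=\Hd(\Omega)$. We take $T<\infty$; for $T=\infty$ see Remark~\ref{rem-T}. The operator $M_\delta$ extends a function by zero outside $\Omega$, convolves it in $x$ with an even standard mollifier of radius $\delta$, and restricts the result to $\Omega$. It is self-adjoint on $L^2(\Omega)$. We let $M_0$ be the identity. The span of the first $N$ eigenfunctions of the Stokes operator is denoted by $V_N$.

\subsection{Assumptions}
\begin{assump}[on the domain and the material parameters]\label{as-mat}
The domain $\Omega\subseteq\R^3$ is bounded and of class $C^2$. Moreover, $\rho_1,\rho_2>0$, $\nu,\eta\in C([-1,1])$ and $\nu>0$.
\end{assump}

\begin{assump}[on the plastic potential]\label{as-P}
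The function $P:\Omega\times[-1,1]\times\M\to[0,\infty]$ is measurable and has the following properties.
\begin{enumerate}
\item[(1)] $P(x,y,z)$ is lower semicontinuous in $(y,z)$, continuous in $y$ and convex in $z$, and $P(x,y,0)=0$.
\item[(2)] There is a closed convex set $K\subseteq\M$ with $0\in\inter K$ such that $P(x,y,z)=\infty$ for $z\notin K$, and $\sup_yP(\cdot,y,k)\in L^1(\Omega)$ for every $k\in\inter K$.
\end{enumerate}
By $\partial P$ we mean the subdifferential with respect to $z$.
\end{assump}

\begin{remark}\label{rem-P}
Part (1) is~\cite[Assumption~2.2]{CLT}. The example in~\cite{CLT} is $w(y)P_1(z)+(1-w(y))P_2(z)$, where $P_i$ is finite exactly on a ball. For continuous $w$ with values in $(0,1)$, it satisfies (2) with $K$ the smaller ball. The example in~\cite{CLT2}, a quadratic potential with a phase-dependent coefficient restricted to a fixed ball, satisfies (2) as well. The choice $K=\M$ allows phase-dependent power laws and viscoplastic potentials $a(y)(|z|-b(y))_+^2$ with phase-dependent thresholds $b\ge0$.
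\end{remark}

\begin{assump}[on the singular potential]\label{as-W}
The function $W\in C([-1,1])\cap C^3(-1,1)$ is non-negative, $W''$ is bounded from below, and $W'(y)\to\pm\infty$ as $y\to\pm1$.
\end{assump}

Assumptions~\ref{as-mat}, \ref{as-P} and~\ref{as-W} are in force throughout, except that Section~\ref{sec-counter} drops Assumption~\ref{as-P}(2). The next assumption is needed only for $\eps\to0$.

\begin{assump}[for the sharp-interface limit]\label{as-sharp}
The boundary $\partial\Omega$ is smooth. There are $\beta\in(0,1)$ and $c_0>0$ such that $W$ vanishes exactly at $\pm\beta$ and $W''(y)\geq c_0$ for $\beta\le|y|<1$.
\end{assump}

The logarithmic potential $\frac12((1+y)\ln(1+y)+(1-y)\ln(1-y))-\frac\lambda2y^2$ with $\lambda>1$ has these properties after a constant is added. Under Assumption~\ref{as-sharp} we set $\Psi(y):=\int_{-\beta}^y\sqrt{2W}$ and $\sigma:=\Psi(\beta)$. The interfacial energies are
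\begin{equation}\label{energy}
\E_\eps(\vp):=\int_\Omega e_\eps(\vp)\,dx,\qquad e_\eps(\vp):=\frac\eps2|\nabla\vp|^2+\frac{W(\vp)}\eps,\qquad\E_0(\vp):=\frac\sigma{2\beta}|\nabla\vp|(\Omega).
\end{equation}
Since the wells are non-degenerate, and by Young's inequality,
\begin{equation}\label{MM}
W(y)\geq c(|y|-\beta)^2,\qquad|y-y'|^2\le C|\Psi(y)-\Psi(y')|,\qquad|\nabla\Psi(\vp)|\le e_\eps(\vp).
\end{equation}

\begin{assump}[on the data]\label{as-data}
We have $v_0\in L^2_{\mathrm{div}}(\Omega)$, $S_0\in L^2(\Omega;K)$ and $f\in L^2(0,T;H^{-1}(\Omega)^3)$, and we write $f=\Div F_0$ with $F_0\in L^2(Q)$. If $\eps>0$, then $\vp_0\in H^1(\Omega)$, $|\vp_0|\le1$ and $|(\vp_0)_\Omega|<1$. If $\eps=0$, then $\vp_0\in BV(\Omega;\{\pm\beta\})$ and $|(\vp_0)_\Omega|<\beta$.
\end{assump}

We record two consequences of Assumption~\ref{as-P}. Fix a countable dense subset $K_0$ of $\inter K$. For a.e.\ $x$ and all $y$, the function $P(x,y,\cdot)$ is finite and hence continuous on $\inter K$, and $P(x,y,sk)\le P(x,y,k)$ for $0\le s<1$. Therefore
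\begin{equation}\label{dense}
\text{every }k\in K\text{ is a limit of points }k_j\in K_0\text{ with }\limsup_{j\to\infty}P(x,y,k_j)\le P(x,y,k).
\end{equation}
Next, let $P^0:=P$ and, for $\alpha>0$, let $P^\alpha(x,y,z):=\min_k\{P(x,y,k)+|z-k|^2/(2\alpha)\}$ be the Moreau envelope. It increases to $P$ as $\alpha\downarrow0$, and $\nabla_zP^\alpha$ is $\alpha^{-1}$-Lipschitz in $z$ and vanishes at $z=0$. The envelope is lower semicontinuous in $(y,z)$ because $P$ is. By~\eqref{dense} it is an infimum over $K_0$, so it is also upper semicontinuous in $(y,z)$ and measurable in $x$. Thus, up to a null set of points $x$, it satisfies Assumption~\ref{as-P} with $K=\M$.

\subsection{Weak solutions for $\eps\geq0$}
For $z\in\M$ and a trace-free matrix $A$ we define
\[
B(y,z,A):=\eta(y)\sym A+\skw Az-z\skw A\in\M.
\]
This expression is linear in $A$, and for $k\in\M$ we have
\begin{equation}\label{B}
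(z-k):B(y,z,A)=(z-k):B(y,k,A),\qquad z:B(y,z,A)=\eta(y)\,z:A.
\end{equation}

\begin{defi}[Solutions of the stress law]\label{def-stress}
Let $u\in L^2(0,T;\Hd)$, let $A\in L^2(Q)^{3\times3}$ be trace-free, and let $\vp:Q\to[-1,1]$ be measurable. A pair $(S,\xi)\in L^\infty(0,T;L^2(\Omega;\M))\times L^1(Q;\M)$ solves the \emph{stress law for} $(u,A,\vp,S_0)$ if $\xi\in\partial P(x,\vp,S)$ a.e.\ in $Q$ and
\[
\int_Q-S:(\partial_tZ+u\cdot\nabla Z)+(\xi-B(\vp,S,A)):Z\,dx\,dt=\int_\Omega S_0:Z(0)\,dx
\]
for all $Z\in C_0^\infty(\Omega\times[0,T);\M)$. In this case $\xi:S\geq P(x,\vp,S)\geq0$, and we set
\[
\mathcal F(t):=\frac12\|S(t)\|_{L^2}^2+\int_0^t\!\!\int_\Omega\xi:S\,dx\,d\tau.
\]
\end{defi}

\begin{defi}[Weak solutions of system~\eqref{sys}]\label{def-weak}
Let $\eps\geq0$. We call $(v,S,\xi,\vp,\mu)$ a weak solution if the following conditions hold.
\begin{enumerate}
\item $v\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;\Hd)$, $\vp\in L^\infty(Q;[-1,1])$ and $\mu\in L^2(0,T;H^1(\Omega))$.
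\item The pair $(S,\xi)$ solves the stress law for $(v,\nabla v,\vp,S_0)$. With $\rho,J$ from~\eqref{rho}, $m:=\rho v+J$ and $\T:=2\nu(\vp)\sym{\nabla v}+\eta(\vp)S+F_0$,
\begin{align}
\int_Q-\rho v\cdot\partial_t\Phi+(\T-v\otimes m):\nabla\Phi+\vp\nabla\mu\cdot\Phi\,dx\,dt&=\int_\Omega\rho(\vp_0)v_0\cdot\Phi(0)\,dx,\label{w-v}\\
\int_Q-\vp\,\partial_t\zeta+(\nabla\mu-\vp v)\cdot\nabla\zeta\,dx\,dt&=\int_\Omega\vp_0\zeta(0)\,dx\label{w-phi}
\end{align}
for all $\Phi\in C^\infty_{0,\mathrm{div}}(\Omega\times[0,T))$ and $\zeta\in C_0^\infty(\bar\Omega\times[0,T))$.
\item[3a.] If $\eps>0$, then $\vp\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega))$, $\vec n\cdot\nabla\vp=0$ on $\partial\Omega$, and $|\vp|<1$ and \eqref{sys-mu} hold a.e. We set $\mathcal I(t):=\E_\eps(\vp(t))$.
\item[3b.] If $\eps=0$, there are Radon measures $\lambda_t\geq0$ on $\bar\Omega$ and symmetric matrix fields $\Theta_t\geq0$ with $\Tr\Theta_t\le1$, where $\lambda_t$ and $\Theta_t\lambda_t$ are weakly* measurable in $t$. For a.e.\ $t$ we have $\vp(t)\in BV(\Omega;\{\pm\beta\})$, $\lambda_t\geq\frac\sigma{2\beta}|\nabla\vp(t)|$ and
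\begin{equation}\label{GT}
\int_{\bar\Omega}(\mathbb I-\Theta_t):\nabla\Phi\,d\lambda_t=\int_\Omega\vp(t)\Div(\mu(t)\Phi)\,dx
\end{equation}
for all $\Phi\in C^1(\bar\Omega)^3$ with $\Phi\cdot\vec n=0$ on $\partial\Omega$. We set $\mathcal I(t):=\lambda_t(\bar\Omega)$.
\item[4.] With $\mathcal I_0:=\E_\eps(\vp_0)$, for a.e.\ $t\in(0,T)$,
\begin{multline}\label{EI}
\int_\Omega\frac{\rho(t)}2|v(t)|^2\,dx+\mathcal F(t)+\mathcal I(t)+\int_0^t\!\!\int_\Omega2\nu(\vp)|\sym{\nabla v}|^2+|\nabla\mu|^2\,dx\,d\tau\\
\le\int_\Omega\frac{\rho(\vp_0)}2|v_0|^2+\frac12|S_0|^2\,dx+\mathcal I_0+\int_0^t\langle f,v\rangle_{H^1}\,d\tau.
\end{multline}
\end{enumerate}
\end{defi}

\begin{remark}
Condition 3b is the varifold form of the Gibbs--Thomson relation used in~\cite{Chen,AL}. Indeed, let $\vartheta_i$ be the eigenvalues of $\Theta_t$, with orthonormal eigenvectors $n_i$. Then $\mathbb I-\Theta_t=\sum_ib_i(\mathbb I-n_i\otimes n_i)$, where $b_i=\vartheta_i+\frac12(1-\Tr\Theta_t)\in[0,1]$ and $\sum_ib_i\ge1$. Hence the left-hand side of~\eqref{GT} is the first variation of a varifold. For solenoidal $\Phi$ it equals the capillary term in~\eqref{w-v}.
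\end{remark}

\section{Strong compactness of the internal stress}

\subsection{The stress law along particle trajectories}
Let $u\in L^2(0,T;\Hd)$, extended by zero. By DiPerna and Lions~\cite{DL}, $u$ has a flow $X$. For a.e.\ $a\in\Omega$, the curve $X(a,\cdot)$ is an absolutely continuous integral curve of $u$ starting at $a$, and each $X(\cdot,t)$ is a measure-preserving bijection of $\Omega$ up to null sets. In particular, a function in $L^1(Q)$ is integrable along almost every trajectory.

\begin{lem}\label{lem-transport}
Let $h\in L^2(Q)$, $g\in L^1(Q)$ and $h_0\in L^2(\Omega)$. For $t<0$ put $h=h_0$, $g=0$, $u=0$ and $X(a,t)=a$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\partial_th+\Div(hu)\le g$ in $\mathcal D'(\Omega\times(-\infty,T))$;
\item[(ii)] $\frac d{dt}h(X(a,t),t)\le g(X(a,t),t)$ in $\mathcal D'(-\infty,T)$ for a.e.\ $a\in\Omega$.
\end{enumerate}
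\end{lem}
\begin{proof}
Assume (i). Hardy's inequality gives $|hu|/\dist(\cdot,\partial\Omega)\in L^1(Q)$. Cutting off test functions in a shrinking boundary layer therefore shows that the extensions by zero satisfy (i) on $\R^3\times(-\infty,T)$. We mollify in $x$, apply the commutator lemma~\cite[Lemma~II.1]{DL}, and then mollify in $t$ on a much finer scale. This gives smooth functions $h_j\to h$ and functions $g_j\to g$, both converging in $L^1_{\mathrm{loc}}$, with $\partial_th_j+u\cdot\nabla h_j\le g_j$ a.e. By the chain rule, $(h_j,g_j)$ satisfies (ii). Since $X$ preserves measure, a subsequence converges in $L^1_{\mathrm{loc}}(-\infty,T)$ along a.e.\ trajectory, and (ii) follows.

Conversely, let $\zeta\ge0$ be a test function in (i). Test (ii) with the $H^1$-function $t\mapsto\zeta(X(a,t),t)$ and integrate over $a$.
\end{proof}

For $z\in\M$ and $L>0$ define
\[
H_L(z):=L\sqrt{L^2+|z|^2}-L^2,\qquad\theta_L(z):=(1+|z|^2/L^2)^{-1/2}.
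\]
Then $\nabla H_L(z)=\theta_L(z)z$ is bounded by $L$. As $L\to\infty$, $H_L$ increases to $H_\infty(z):=\frac12|z|^2$ and $\theta_L$ increases to $\theta_\infty:=1$.

\begin{lem}\label{lem-ODE}
Let $(S,\xi)$ solve the stress law for $(u,A,\vp,S_0)$. Then $S$ has a representative which, along a.e.\ trajectory, is absolutely continuous, starts at $S_0(a)$ and satisfies $\dot S=B(\vp,S,A)-\xi$. For all $t\in[0,T]$ and $L\in(0,\infty]$,
\begin{equation}\label{renorm}
\int_\Omega H_L(S(t))+\int_0^t\!\!\int_\Omega\theta_L(S)\,\xi:S=\int_\Omega H_L(S_0)+\int_0^t\!\!\int_\Omega\theta_L(S)\eta(\vp)\,S:A.
\end{equation}
Moreover, $(S,\xi)$ is uniquely determined by $(u,A,\vp,S_0)$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem-transport} to the components of $\pm S$. The chain rule, \eqref{B} and integration over $a$ give~\eqref{renorm}. For two solutions, \eqref{B} and the monotonicity of $\partial P$ show that $|S^1-S^2|$ does not increase along a.e.\ trajectory.
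\end{proof}

\subsection{Limit passage in the stress law}
A sequence $(S_n,A_n)$ that is bounded in $L^2(Q)$ has a subsequence generating a Young measure. We denote the variables of this measure by $(z,G)$ and integration against it by $\av\cdot$. If $\vp_n\to\vp$ a.e.\ and $\Lambda$ is a Carath\'eodory integrand, then $\Lambda(\cdot,\vp_n,S_n,A_n)\wto\av{\Lambda(\cdot,\vp,z,G)}$ in $L^1(Q)$ whenever the left-hand side is equi-integrable. For non-negative measurable integrands that are lower semicontinuous in $(y,z,G)$, the corresponding $\liminf$ inequality holds for the integrals, see~\cite{Bal}.

The next result uses the Gronwall argument of~\cite{LM}. To deal with $\partial P$, we compare the stress with constant tensors, in the manner of Kruzhkov's entropy inequalities~\cite{Kru}.

\begin{prop}\label{prop-stress}
Let $0\le\alpha_n\to0$, and let $(S_n,\xi_n)$ solve the stress law with potential $P^{\alpha_n}$ for $(u_n,A_n,\vp_n,S_{0,n})$. Suppose that
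\begin{itemize}
\item $u_n\to u$ in $L^2(Q)$ with $u\in L^2(0,T;\Hd)$, and $\vp_n\to\vp$ a.e.;
\item $S_{0,n}\to S_0$ in $L^2(\Omega)$ with $S_0\in K$ a.e.;
\item $(S_n,A_n)\wto(S,A)$ in $L^2(Q)$, with a Young measure that satisfies
\begin{equation}\label{var}
\av{|G-A|^2}\le C\av{|z-S|^2}\quad\text{a.e.\ in }Q.
\end{equation}
\end{itemize}
Then $(S_n,A_n)\to(S,A)$ in $L^p(Q)$ for all $p<2$. There is $\xi$ such that $(S,\xi)$ solves the stress law with potential $P$ for $(u,A,\vp,S_0)$, and $\mathcal F(t)\le\liminf_n\mathcal F_n(t)$ for all $t$.
\end{prop}
\begin{proof}
We abbreviate $P(k):=P(x,\vp(x,t),k)$.

\step{Step 1: Comparison with constant tensors.}
By~\eqref{renorm} with $L=\infty$, the sequence $S_n$ is bounded in $L^\infty(0,T;L^2(\Omega))$ and $P^{\alpha_n}(x,\vp_n,S_n)$ is bounded in $L^1(Q)$. For fixed $\alpha>0$ we have $P^{\alpha_n}\geq P^\alpha$ when $n$ is large. Letting first $n\to\infty$ and then $\alpha\to0$, we get
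\begin{equation}\label{Plsc}
\int_Q\zeta\av{\theta_L(z-k)P(z)}\le\liminf_{n\to\infty}\int_Q\zeta\,\theta_L(S_n-k)P^{\alpha_n}(x,\vp_n,S_n)
\end{equation}
for bounded $\zeta\geq0$, $k\in\M$ and $L\le\infty$. In particular $\av{P(z)}\in L^1(Q)$. Jensen's inequality gives $P(S)\le\av{P(z)}$, so $S\in K$ a.e.

Let $k\in K_0$ and $L\in\mathbb N$. We use Lemma~\ref{lem-ODE}, \eqref{B}, the subgradient inequality and $P^{\alpha_n}\le P$, and return to Eulerian variables by Lemma~\ref{lem-transport}. This yields
\[
\partial_tH_L(S_n-k)+\Div(H_L(S_n-k)u_n)\le\theta_L(S_n-k)\big[(S_n-k):B(\vp_n,k,A_n)+P(x,\vp_n,k)-P^{\alpha_n}(x,\vp_n,S_n)\big]
\]
with initial value $H_L(S_{0,n}-k)$. The functions $H_L(S_n-k)$ and the first term on the right are bounded in $L^2(Q)$. The second term is dominated by Assumption~\ref{as-P}(2), and \eqref{Plsc} applies to the third. Hence $h:=\av{H_L(z-k)}\in L^2(Q)$ satisfies
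\[
\partial_th+\Div(hu)\le\big\langle\theta_L(z-k)\big[(z-k):B(\vp,k,G)+P(k)-P(z)\big]\big\rangle
\]
with initial value $H_L(S_0-k)$.

We apply Lemma~\ref{lem-transport} to these countably many inequalities. Fix a trajectory of $u$ outside a null set, so that in particular $\av{|z|^2+|G|^2+P(z)}$ and all $P(k)$, $k\in K_0$, are integrable along it. We regard all quantities as functions of $t$ on this trajectory and put $q:=\frac12\av{|z-S|^2}$. Letting $L\to\infty$ and using Jensen's inequality, we find for all $k\in K_0$ that
\begin{equation}\label{kru}
\frac d{dt}\Big(q+\frac12|S-k|^2\Big)\le\av{(z-k):B(\vp,k,G)}+P(k)-P(S)\quad\text{in }\mathcal D'(-\infty,T).
\end{equation}
For $t<0$ we have $q=0$ and $S=S_0(a)$, and the right-hand side is read as zero.

\step{Step 2: The variance vanishes.}
By~\eqref{kru}, each function $q+\frac12|S-k|^2$ has locally bounded variation. Taking differences for several $k$, we see that the same is true of $S$, and then of $q$. Let $\varsigma:=|D^sq|+|D^sS|$ be the sum of the variations of the singular parts of the derivatives, and write $D^sq=q'\varsigma$, $D^sS=S'\varsigma$. The product rule in $BV$ reads $D(\frac12|S-k|^2)=(\bar S-k):DS$, where $\bar S(t):=\frac12(S(t-)+S(t+))\in K$. We split~\eqref{kru} into its singular and absolutely continuous parts:
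\begin{align}
q'+(\bar S-k):S'&\le0&&\varsigma\text{-a.e.},\label{sing}\\
\dot q+(S-k):\dot S&\le\av{(z-k):B(\vp,k,G)}+P(k)-P(S)&&\text{a.e.\ in }(0,T).\label{ac}
\end{align}
The exceptional sets can be chosen independently of $k\in K_0$. By~\eqref{dense}, both inequalities then hold for all $k\in K$ simultaneously.

The choice $k=\bar S(t)$ in~\eqref{sing} gives $D^sq\le0$. In~\eqref{ac} we choose $k=S(t)$. Since $\av{z-S}=0$, the Cauchy--Schwarz inequality and~\eqref{var} give
\[
\dot q\le\av{(z-S):B(\vp,S,G-A)}\le C(1+|S|)\,q.
\]
Thus $q(t)\le C\int_0^t(1+|S|)q\,d\tau$, and $q=0$ by Gronwall's lemma. This holds on a.e.\ trajectory, hence a.e.\ in $Q$. By~\eqref{var} the Young measure is a Dirac mass, which proves the strong convergence.

\step{Step 3: Absolute continuity of the stress.}
Now \eqref{sing} says that $(\bar S-k):S'\le0$ for all $k\in K$. At a jump of $S$, the choice $k=S(t-)$ would give $|S(t+)-S(t-)|^2\le0$. Hence $S$ is continuous, also at $t=0$.

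Write $S=c\circ\ell$, where $\ell(t):=|DS|((-\infty,t])$ and $c$ is a curve in $K$ parametrized by arc length. Then $DS=c'(\ell)|DS|$, and for $|DS|$-a.e.\ $t$ the point $\ell(t)$ is an interior point of the parameter interval at which $c$ has a derivative of unit length. For $|D^sS|$-a.e.\ $t$, inequality~\eqref{sing} with $k=c(s)$ shows that $s\mapsto c(s):c'(\ell(t))$ is minimal at $s=\ell(t)$. But its derivative at that point is $1$. Therefore $D^sS=0$.

\step{Step 4: The flow rule.}
Define $\xi:=B(\vp,S,A)-\dot S$ along trajectories. Since the flow is invertible, this defines a measurable function on $Q$. By~\eqref{B}, inequality~\eqref{ac} becomes $\xi:(k-S)\le P(k)-P(S)$ for all $k\in K$, that is, $\xi\in\partial P(S)$. Integration of $\frac d{dt}\frac12|S|^2+\xi:S=\eta(\vp)S:A$ shows that $\xi:S\in L^1(Q)$.

Choose $r>0$ such that $\{|k|\le r\}$ lies in the convex hull of finitely many points $k_j\in K_0$. The choice $k=r\xi/|\xi|$ gives $r|\xi|\le\xi:S+\max_jP(k_j)$, so $\xi\in L^1(Q)$. By Lemma~\ref{lem-transport}, the pair $(S,\xi)$ solves the stress law.

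\step{Step 5: Lower semicontinuity.}
For $L<\infty$, identity~\eqref{renorm} and $\xi_n:S_n\ge0$ imply
\[
\mathcal F_n(t)\geq\int_\Omega H_L(S_{0,n})+\int_0^t\!\!\int_\Omega\theta_L(S_n)\eta(\vp_n)S_n:A_n.
\]
The factor $\theta_L(S_n)\eta(\vp_n)S_n$ is bounded and converges in measure, so we can let $n\to\infty$. As $L\to\infty$, the resulting expression tends to $\mathcal F(t)$ by~\eqref{renorm}.
\end{proof}

\subsection{Oscillations of the velocity gradient for rough densities}\label{sec-osc}
We now derive~\eqref{var} from the momentum balance. In this subsection, $v_n$ is bounded in $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;\Hd)$, the fields $m_n,\T_n,g_n$ are bounded in $L^2(Q)$, and $\rho_n$ takes values in a fixed compact subset of $(0,\infty)$. We assume that
\begin{equation}\label{abstract}
\partial_t\rho_n+\Div m_n=0,\qquad\partial_t(\rho_nv_n)+\Div(v_n\otimes m_n)=\Div\T_n+g_n
\end{equation}
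in the sense of distributions, the second equation with solenoidal test functions. The only regularity required of the density is
\begin{equation}\label{besov}
\|\rho_n(\cdot+y,\cdot)-\rho_n\|_{L^2(\Omega'\times(0,T))}\le C|y|^{1/2}\quad\text{for }\Omega'\Subset\Omega,\ |y|<\dist(\Omega',\partial\Omega).
\end{equation}
This allows jumps across surfaces of bounded area. For $O\Subset Q$ and small $r>0$, we measure parabolic increments by
\[
[w]_{r,O}:=\sup_{|y|\le r,\ |s|\le r^2}\|w(\cdot+y,\cdot+s)-w\|_{L^2(O)}.
\]
The first lemma adapts the time-translation estimate for inhomogeneous fluids, see~\cite{Sim}, to a mass flux in $L^2$.

\begin{lem}\label{lem-shift}
Uniformly in $n$, we have $[\rho_n]_{r,O}\le Cr^{1/2}$ and
\begin{equation}\label{shift}
\int_0^{T-h}\|v_n(t+h)-v_n(t)\|_{L^2}^2\,dt\le Ch^{4/7}.
\end{equation}
In particular, $[v_n]_{r,O}\le Cr^{4/7}$ and $(v_n)_n$ is relatively compact in $L^2(Q)$. The same holds if $v_n$ takes values in $V_n$ and the second equation in~\eqref{abstract} is tested only with elements of $V_n$.
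\end{lem}
\begin{proof}
We omit the index $n$. On a neighbourhood of $O$, the functions $\rho-M_r\rho$ and $\partial_tM_r\rho=-\Div M_rm$ have $L^2$-norms at most $Cr^{1/2}$ and $Cr^{-1}$, respectively. This gives the bound for $\rho$.

Fix $t$ and $0<\ell\le1$, and put $d:=v(t+h)-v(t)$. Let $w$ be the projection of $d$ onto the Stokes eigenfunctions with eigenvalues at most $\ell^{-2}$. Then
\[
\|d-w\|_{L^2}\le\ell\|\nabla d\|_{L^2},\qquad\|w\|_{L^\infty}+\|\nabla w\|_{L^3}\le C\|w\|_{H^1}^{1/2}\|w\|_{H^2}^{1/2}\le C\ell^{-3/2}.
\]
Since $v\otimes m\in L^1(0,T;L^{3/2}(\Omega))$, the function $w$ is an admissible test function by density. In the finite-dimensional case it belongs to $V_n$. Testing the two equations with $v(t)\cdot w\in H^1_0(\Omega)$ and with $w$, we obtain for a.e.\ $t$
\begin{align*}
\int_\Omega\rho(t+h)\,d\cdot w&=\int_t^{t+h}\!\!\int_\Omega(v\otimes m-\T):\nabla w+g\cdot w-m\cdot\nabla(v(t)\cdot w)\\
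&\le C\ell^{-3/2}\int_t^{t+h}\|m\|_{L^2}\big(\|v\|_{H^1}+\|v(t)\|_{H^1}\big)+\|\T\|_{L^2}+\|g\|_{L^2}\,d\tau.
\end{align*}
We add $\int_\Omega\rho(t+h)\,d\cdot(d-w)\le C\ell\|d\|_{L^2}\|\nabla d\|_{L^2}$, use Young's inequality and integrate over $t$. The left-hand side of~\eqref{shift} is then at most $C(\ell^2+h\ell^{-3/2})$. For $h\le1$ choose $\ell=h^{2/7}$; for $h>1$ the estimate is trivial. Compactness follows from the Kolmogorov--Riesz theorem.
\end{proof}

The two exponents in Lemma~\ref{lem-shift} satisfy $\frac12+\frac47=1+\frac1{14}$. The excess over $1$ lets us divide by the density, by a commutator estimate in the spirit of~\cite{CET}. For a function $\psi$ on $\R^4$ we write $\psi_r(x,t):=r^{-5}\psi(x/r,t/r^2)$, and we set $Q_1:=\{|x|<1,\ |t|<1\}$.

\begin{lem}[Division by the density]\label{lem-divide}
Let $R_n:=\partial_t\curl v_n-\curl\Div(\T_n/\rho_n)\in\mathcal D'(Q)$. For $\psi\in C_0^\infty(Q_1)$ and $O\Subset Q$ there is a constant $C$ such that, for all $n$ and all small $r$,
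\[
\|\psi_r*R_n\|_{L^1(O)}\le Cr^{-2+1/14}.
\]
\end{lem}
\begin{proof}
We omit the index $n$. Fix $o\in O$ and a unit vector $b$, and let $\Phi:=\curl(\psi_r(o-\cdot)b)$. Then
\[
b\cdot(\psi_r*R)(o)=\int_Q-v\cdot\partial_t\Phi+\rho^{-1}\T:\nabla\Phi.
\]
Consider the constants $v^o:=v(o)$ and $\rho^o:=\rho(o)$. We test the equations~\eqref{abstract} with $v^o\cdot\Phi$ and with the solenoidal field $\Phi$, and subtract:
\[
0=\int_Q\rho(v-v^o)\cdot\partial_t\Phi+\big((v-v^o)\otimes m-\T\big):\nabla\Phi+g\cdot\Phi.
\]
We divide this identity by $\rho^o$ and add it to the previous one. As $\int_Qv^o\cdot\partial_t\Phi=0$, the result is
\[
b\cdot(\psi_r*R)(o)=\frac1{\rho^o}\int_Q(\rho-\rho^o)(v-v^o)\cdot\partial_t\Phi+\Big((v-v^o)\otimes m-\frac{\rho-\rho^o}\rho\T\Big):\nabla\Phi+g\cdot\Phi.
\]
The $L^1$-norms of $\partial_t\Phi$, $\nabla\Phi$ and $\Phi$ are of order $r^{-3}$, $r^{-2}$ and $r^{-1}$. Integrating over $o$ and using Fubini's theorem and the Cauchy--Schwarz inequality, we get
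\[
\|\psi_r*R\|_{L^1(O)}\le C\Big(r^{-3}[\rho]_{r,O}[v]_{r,O}+r^{-2}\big([v]_{r,O}+[\rho]_{r,O}\big)+r^{-1}\Big).
\]
Lemma~\ref{lem-shift} completes the proof.
\end{proof}

\begin{prop}\label{prop-grad}
Assume in addition that $\T_n=2\nu_n\sym{\nabla v_n}+F_n$, where $\nu_n$ takes values in a fixed compact subset of $(0,\infty)$. Let $\rho_n\to\rho$ and $\nu_n\to\nu$ a.e., and let $v_n\to v$ and $F_n\wto F$ in $L^2(Q)$. Let $p\in[\frac32,2)$ and suppose that
\[
|\nabla v_n-\nabla v|^p\wto a_p,\qquad|F_n-F|^p\wto b_p\quad\text{in }L^{2/p}(Q).
\]
Then $a_p\le Cb_p$ a.e.\ in $Q$, with a constant $C$ that does not depend on $p$.
\end{prop}
\begin{proof}
Let $\omega_n:=\curl v_n$. Fix a constant $c$ in a compact interval of $(0,\infty)$ whose interior contains all values of $\nu_n/\rho_n$. Since $\curl\Div(2\sym{\nabla v_n})=\Delta\omega_n$, we have
\begin{equation}\label{heat}
(\partial_t-c\Delta)\omega_n=\curl\Div U_n+R_n,\qquad U_n:=2\Big(\frac{\nu_n}{\rho_n}-c\Big)\sym{\nabla v_n}+\frac{F_n}{\rho_n}.
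\end{equation}
We denote the weak $L^2$-limits of $\omega_n$ and $U_n$ by $\omega$ and $U$.

\step{Step 1: A local representation of the vorticity.}
Let $\Gamma$ be the fundamental solution of $\partial_t-c\Delta$. Choose $\chi\in C_0^\infty(Q_1)$ equal to $1$ near the origin, and set $\Gamma^r(x,t):=\Gamma(x,t)\chi(x/r,t/r^2)$. By parabolic homogeneity there are $\vartheta,\psi\in C_0^\infty(Q_1)$, with $\psi=\Gamma^1-\Gamma^{1/2}$, such that
\[
(\partial_t-c\Delta)\Gamma^r=\delta_0-\vartheta_r,\qquad\Gamma^r=\sum_{j\geq0}(2^{-j}r)^2\psi_{2^{-j}r}.
\]
Let $O\Subset O'\Subset Q$ be concentric balls and let $r$ be small. Convolving~\eqref{heat} with $\Gamma^r$ gives
\begin{equation}\label{repr}
\omega_n-\vartheta_r*\omega_n=\mathcal T_r(1_{O'}U_n)+\Gamma^r*R_n\quad\text{in }O,\qquad\mathcal T_r:=\Gamma^r*\curl\Div.
\end{equation}
The operator $\mathcal T_r$ is the composition of $\mathrm{id}-\vartheta_r*$ with $(\partial_t-c\Delta)^{-1}\curl\Div$. By maximal regularity for the heat equation and interpolation, it is bounded on $L^p(\R^4)$ uniformly in $r$, $c$ and $p\in[\frac32,2]$. In particular, \eqref{repr} shows that $\Gamma^r*R_n$ is bounded in $L^2(O)$ uniformly in $r$ and $n$. On the other hand, summing the estimate of Lemma~\ref{lem-divide} over $j$ gives $\|\Gamma^r*R_n\|_{L^1(O)}\le Cr^{1/14}$. Since $p<2$, it follows that
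\[
\kappa(r):=\sup_n\|\Gamma^r*R_n\|_{L^p(O)}\to0\quad\text{as }r\to0.
\]

\step{Step 2: Localization.}
We subtract from~\eqref{repr} its weak limit. For fixed $r$, the term $\vartheta_r*(\omega_n-\omega)$ tends to zero in $L^p(O)$. Hence
\[
\limsup_{n\to\infty}\|\omega_n-\omega\|_{L^p(O)}\le C\limsup_{n\to\infty}\|U_n-U\|_{L^p(O')}+2\kappa(r),
\]
and we let $r\to0$. By the a.e.\ convergence of the coefficients, $U_n-U$ differs from $2(\nu/\rho-c)\sym{\nabla v_n-\nabla v}+(F_n-F)/\rho$ by a sequence that tends to zero in $L^p(Q)$.

We now apply the estimate $\|\nabla w\|_{L^p(\R^3)}\le C(\|\curl w\|_{L^p}+\|\Div w\|_{L^p})$ to $w=\zeta(v_n-v)$, where $\zeta\in C_0^\infty(O;[0,1])$. The terms containing $\nabla\zeta$ vanish as $n\to\infty$. Letting $\zeta\uparrow1_O$ and $O'\downarrow O$, we arrive at
\[
\int_Oa_p\le C\int_O|\nu/\rho-c|^pa_p+b_p,
\]
with $C$ independent of $O$, $c$ and $p$. By Lebesgue's differentiation theorem, $a_p\le C(|\nu/\rho-c|^pa_p+b_p)$ holds a.e., simultaneously for all rational $c$ in our interval. At each such point we let $c$ tend to the value of $\nu/\rho$.
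\end{proof}

\subsection{A limit passage that is uniform in the interface thickness}
For $\eps>0$ and $\delta\geq0$, a \emph{$\delta$-solution} is defined as in Definition~\ref{def-weak} with two changes: $(S,\xi)$ solves the stress law for $(v,M_\delta\nabla v,\vp,S_0)$, and $\eta(\vp)S$ is replaced by $M_\delta(\eta(\vp)S)$ in $\T$. Thus $0$-solutions are weak solutions.

\begin{prop}\label{prop-limit}
Let $\eps_n>0$, and suppose that $\eps_n$ is constant or that Assumption~\ref{as-sharp} holds. Let $0\le\delta_n\to0$, and let $(v_n,S_n,\xi_n,\vp_n,\mu_n)$ be $\delta_n$-solutions for $\eps_n$ whose initial data satisfy
\begin{equation}\label{data}
(v_{0,n},S_{0,n},\vp_{0,n})\to(v_0,S_0,\vp_0)\text{ in }L^2(\Omega),\qquad\E_{\eps_n}(\vp_{0,n})\to\mathcal I_0<\infty,
\end{equation}
with $S_0\in K$ a.e. Then, along a subsequence,
\begin{equation}\label{conv}
\begin{aligned}
(v_n,\vp_n)&\to(v,\vp)\text{ in }L^2(Q),&(S_n,\nabla v_n)&\to(S,\nabla v)\text{ in }L^p(Q)\text{ for all }p<2,\\
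\mu_n-(\mu_n)_\Omega&\wto\mu^0\text{ in }L^2(0,T;H^1(\Omega)),\quad&\E_{\eps_n}(\vp_n)&\overset*\wto\mathcal I\text{ in }L^\infty(0,T).
\end{aligned}
\end{equation}
For some $\xi$, the quintuple $(v,S,\xi,\vp,\mu^0)$ satisfies conditions 1, 2 and 4 of Definition~\ref{def-weak} with these $\mathcal I$ and $\mathcal I_0$.
\end{prop}
\begin{proof}
\step{Step 1: Compactness of the phase field and the velocity.}
The energy inequality and Korn's inequality bound $v_n$ in $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;\Hd)$, $S_n$ in $L^\infty(0,T;L^2(\Omega))$, $\nabla\mu_n$ in $L^2(Q)$ and $\E_{\eps_n}(\vp_n)$ in $L^\infty(0,T)$. The last bound implies, for a.e.\ $t$,
\begin{equation}\label{phishift}
\|\vp_n(\cdot+y,t)-\vp_n(t)\|^2_{L^2(\Omega')}\le C|y|\quad\text{for }\Omega'\Subset\Omega,\ |y|<\dist(\Omega',\partial\Omega),
\end{equation}
with $C$ independent of $n$, $t$ and $\Omega'$. This follows from the $H^1$-bound if $\eps_n$ is constant, and from~\eqref{MM} otherwise. Hence we are in the setting of Section~\ref{sec-osc}, with
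\[
\nu_n=\nu(\vp_n),\qquad F_n=M_{\delta_n}(\eta(\vp_n)S_n)+F_0,\qquad g_n=-\vp_n\nabla\mu_n.
\]
By~\eqref{w-phi}, the estimate of Lemma~\ref{lem-shift} for $\rho_n$ applies to $\vp_n$ as well. So $v_n$ and $\vp_n$ converge in $L^2(Q)$ and a.e.\ along a subsequence. We may also assume the weak convergences in~\eqref{conv}, and that $S_n\wto S$ in $L^2(Q)$.

\step{Step 2: Compactness of the stress.}
Let $A_n:=M_{\delta_n}\nabla v_n$, so that $A_n\wto\nabla v$, and note that $F_n\wto F=\eta(\vp)S+F_0$. We pass to a subsequence for which $(S_n,A_n)$ generates a Young measure and the limits $a_p,b_p$ exist for all $p=2-1/j$, $j\geq2$. If $w_n$ is bounded in $L^2(Q)$ and $w\in L^2(Q)$, then Jensen's inequality gives
\[
|M_{\delta_n}w_n-w|^p\le M_{\delta_n}|w_n-w|^p+o(1),
\]
with an error that tends to zero in $L^1(Q)$. Moreover, applying $M_{\delta_n}$ does not change weak limits in $L^{2/p}(Q)$. We use this for $w_n=\nabla v_n$ and for $w_n=\eta(\vp_n)S_n$. Together with Proposition~\ref{prop-grad}, it yields
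\[
\av{|G-\nabla v|^p}\le a_p\le Cb_p\le C\av{|z-S|^p}.
\]
Letting $p\uparrow2$, we obtain~\eqref{var}. Proposition~\ref{prop-stress} now gives the strong convergence of $S_n$ and the stress law for the limit. It follows that $a_p=0$, so $\nabla v_n$ converges strongly too.

\step{Step 3: The remaining relations.}
Each nonlinear term in~\eqref{w-v} and~\eqref{w-phi} is the product of a strongly and a weakly convergent sequence in $L^2(Q)$, so both equations pass to the limit. Finally, we integrate~\eqref{EI} against a non-negative test function of $t$. The kinetic energy, the interfacial energy and the right-hand side converge. The viscous and diffusive terms are weakly lower semicontinuous. For $\mathcal F_n$ we use Proposition~\ref{prop-stress} and Fatou's lemma.
\end{proof}

\section{Global existence for the diffuse-interface system $\eps>0$}

In this section $\eps>0$ and $\vp_0$ are fixed. We first recall two known facts about the Cahn--Hilliard equation.

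\begin{lem}\label{lem-CH}
(1) Let $u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;\Hd)$. There is a unique pair $(\vp,\mu)$, with $\mu\in L^2(0,T;H^1(\Omega))$, that satisfies condition 3a and equation~\eqref{w-phi} with velocity $u$. For all $t$,
\begin{equation}\label{CHenergy}
\E_\eps(\vp(t))+\int_0^t\!\!\int_\Omega|\nabla\mu|^2=\E_\eps(\vp_0)+\int_0^t\!\!\int_\Omega\vp\,u\cdot\nabla\mu.
\end{equation}
(2) Let $(\vp_n,\mu_n)$ satisfy condition 3a and $(\vp_n(t))_\Omega=(\vp_0)_\Omega$. Suppose that $\vp_n$ is bounded in $L^\infty(0,T;H^1(\Omega))$, that $\vp_n\to\vp$ a.e., and that $\nabla\mu_n$ is bounded in $L^2(Q)$. Then $\mu_n$ is bounded in $L^2(0,T;H^1(\Omega))$, and $(\vp,\mu)$ satisfies condition 3a for each weak limit point $\mu$.
\end{lem}
\begin{proof}
Part (1) is~\cite[Theorem~6]{Abels}. The regularity of the boundary enters through the estimate
\begin{equation}\label{H2}
\|\vp\|_{H^2}+\|W'(\vp)\|_{L^2}\le C(1+\|\mu\|_{L^2})
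\end{equation}
from~\cite[Theorem~4.3]{AW}, for which a $C^2$-boundary suffices, cf.~\cite[Section~2.3]{CLT}.

For (2) we argue as in~\cite[Lemma~4.2]{CLT}. Test~\eqref{sys-mu} with $\vp_n-(\vp_0)_\Omega$ and use $W'(y)(y-(\vp_0)_\Omega)\geq c|W'(y)|-C$. This gives $|(\mu_n)_\Omega|\le C(1+\|\nabla\mu_n\|_{L^2})$. By~\eqref{H2}, $\vp_n$ is bounded in $L^2(0,T;H^2(\Omega))$ and $W'(\vp_n)$ is bounded in $L^2(Q)$. Fatou's lemma gives $|\vp|<1$ a.e., and then $W'(\vp_n)\wto W'(\vp)$.
\end{proof}

\begin{theorem}\label{thm-diffuse}
Let $\eps>0$ and let the data satisfy Assumption~\ref{as-data}. Then system~\eqref{sys} has a weak solution in the sense of Definition~\ref{def-weak}.
\end{theorem}
\begin{proof}
We discretize only the velocity, as in~\cite{Gio}.

\step{Step 1: The approximate problem.}
Fix $\delta>0$ and $N\in\mathbb N$. Given $u\in C([0,T];V_N)$, let $(\vp,\mu)$ be as in Lemma~\ref{lem-CH}(1). Along the trajectories of $u$ we solve
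\[
\dot S=B(\vp,S,M_\delta\nabla u)-\nabla_zP^{1/N}(x,\vp,S),\qquad S|_{t=0}=S_0(a).
\]
The right-hand side is globally Lipschitz in $S$. By Lemma~\ref{lem-transport}, this produces the solution of the stress law with potential $P^{1/N}$ for $(u,M_\delta\nabla u,\vp,S_0)$. Then we let $v=\mathscr K(u)$ be the $V_N$-valued solution of the linear system
\begin{equation}\label{gal}
\frac d{dt}\int_\Omega\rho v\cdot w=\int_\Omega\big(v\otimes(\rho u+J)-2\nu(\vp)\sym{\nabla v}-M_\delta(\eta(\vp)S)-F_0\big):\nabla w-\vp\nabla\mu\cdot w
\end{equation}
with $\int_\Omega\rho(\vp_0)(v(0)-v_0)\cdot w=0$, for all $w\in V_N$.

The mass matrix of this system is uniformly positive definite. If $u$ ranges over a bounded set, then \eqref{CHenergy}, \eqref{renorm} and the continuity equation bound the derivative of the mass matrix and all other coefficients in $L^2(0,T)$. Hence $v$ is bounded in $H^1(0,T;V_N)$, and $\mathscr K$ is a compact map of $C([0,T];V_N)$ into itself.

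To check continuity, let $u_j\to u$. The Aubin--Lions lemma and Lemma~\ref{lem-CH} give $\vp_j\to\vp$ and $\nabla\mu_j\wto\nabla\mu$ in $L^2(Q)$. Proposition~\ref{prop-stress}, applied to the fixed potential $P^{1/N}$, and the uniqueness in Lemma~\ref{lem-ODE} give $S_j\wto S$. Here \eqref{var} is trivial, because $M_\delta\nabla u_j$ converges strongly. Thus every limit point of $\mathscr K(u_j)$ solves~\eqref{gal} and equals $\mathscr K(u)$.

Suppose that $u=sv$ with $v=\mathscr K(u)$ and $0<s\le1$. We take $w=sv(t)$ in~\eqref{gal}, use $\partial_t\rho+\Div(\rho u+J)=0$, and add \eqref{CHenergy} and~\eqref{renorm} with $L=\infty$. The coupling terms cancel because $M_\delta$ is self-adjoint. We obtain
\begin{multline*}
s\Big(\int_\Omega\frac{\rho(t)}2|v(t)|^2+\int_0^t\!\!\int_\Omega2\nu(\vp)|\sym{\nabla v}|^2-\int_0^t\langle f,v\rangle_{H^1}\Big)+\mathcal F(t)+\E_\eps(\vp(t))+\int_0^t\!\!\int_\Omega|\nabla\mu|^2\\
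\le\int_\Omega\frac{\rho(\vp_0)}2|v_0|^2+\frac12|S_0|^2\,dx+\E_\eps(\vp_0).
\end{multline*}
This bounds $s\|v(t)\|_{L^2}^2$, and hence $u$, independently of $s$. Schaefer's theorem gives a fixed point $v_N$. For $s=1$ the last estimate is~\eqref{EI}.

\step{Step 2: The limit $N\to\infty$.}
We keep $\delta>0$ fixed. Step~1 of the proof of Proposition~\ref{prop-limit} applies, since Lemma~\ref{lem-shift} covers Galerkin solutions. As $v_N\to v$ in $L^2(Q)$, also $M_\delta\nabla v_N\to M_\delta\nabla v$ in $L^2(Q)$. So \eqref{var} is again trivial, and Proposition~\ref{prop-stress} applies with $\alpha_N=1/N$. The other equations and~\eqref{EI} pass to the limit as in Step~3 of the proof of Proposition~\ref{prop-limit}, because $\bigcup_NV_N$ is dense in $H^2(\Omega)\cap\Hd$. Condition 3a follows from Lemma~\ref{lem-CH}(2). By lower semicontinuity, $\E_\eps(\vp)$ is at most the weak* limit of $\E_\eps(\vp_N)$. The limit is therefore a $\delta$-solution.

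\step{Step 3: The limit $\delta\to0$.}
Proposition~\ref{prop-limit}, Lemma~\ref{lem-CH}(2) and the lower semicontinuity of $\E_\eps$ show that a subsequence of these $\delta$-solutions converges to a weak solution.
\end{proof}

\begin{remark}[Comparison with dissipative solutions]\label{rem-diss}
For a weak solution and a smooth field $\tilde S$, Lemma~\ref{lem-ODE} and the subgradient inequality give
\begin{equation}\label{EVI}
\frac12\|S-\tilde S\|_{L^2}^2\Big|_0^t+\int_0^t\!\!\int_\Omega P(x,\vp,S)-P(x,\vp,\tilde S)\le\int_0^t\!\!\int_\Omega(S-\tilde S):\big(B(\vp,S,\nabla v)-\partial_t\tilde S-v\cdot\nabla\tilde S\big).
\end{equation}
This is the variational inequality of~\cite[Definition~2.7]{CLT} for $\gamma=0$, with the transport term integrated by parts. Subtracting the identities \eqref{renorm} and~\eqref{CHenergy} from~\eqref{EI} gives the kinetic energy inequality required there. The derivation of the relative energy inequality in~\cite[Proposition~3.6]{CLT} uses only these relations and the weak formulations. Our solutions are thus dissipative solutions for every regularity weight, including the weight zero. If $S_0$ does not take values in $K$, we may start from its pointwise projection onto $K$, which does not increase $|S_0-\tilde S(0)|$ for $K$-valued $\tilde S$.
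\end{remark}

\section{Global existence for the sharp-interface system $\eps=0$}

Proposition~\ref{prop-limit} already controls the mechanical part of the limit $\eps\to0$. For the interface we follow Chen~\cite{Chen}, and we use his discrepancy estimate for regular potentials.

\begin{lem}[{\cite[Theorem~3.6]{Chen}}]\label{lem-Chen}
Let $\Omega$ be smooth. Let $\tilde W\in C^3(\R)$ be non-negative and vanish exactly at $\pm\beta$, with $\tilde W''(y)\geq cy^2$ for $|y|\geq\beta-c$ and some $c>0$. For every $\tau>0$ there are $C_\tau,\eps_\tau>0$ such that
\[
\int_\Omega\Big(\frac\eps2|\nabla w|^2-\frac{\tilde W(w)}\eps\Big)_+\le\tau\int_\Omega\Big(\frac\eps2|\nabla w|^2+\frac{\tilde W(w)}\eps\Big)+C_\tau\,\eps\,\Big\|\frac{\tilde W'(w)}\eps-\eps\Delta w\Big\|_{L^2}^2
\]
for all $\eps\le\eps_\tau$ and all $w\in H^2(\Omega)$ with $\vec n\cdot\nabla w=0$ on $\partial\Omega$.
\end{lem}

In~\cite{Chen} the wells are $\pm1$, which is achieved by rescaling $w$.

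\begin{theorem}[Sharp-interface limit]\label{thm-limit}
Let Assumption~\ref{as-sharp} hold, and let $(v_0,S_0,\vp_0,f)$ satisfy Assumption~\ref{as-data} for $\eps=0$. Let $0<\eps_n\to0$, and let $(v_n,S_n,\xi_n,\vp_n,\mu_n)$ be any weak solutions for $\eps_n$ whose data satisfy~\eqref{data}. Then a subsequence converges as in~\eqref{conv}, and $\mu_n\wto\mu$ in $L^2(0,T;H^1(\Omega))$. In particular,
\[
S_n\to S\quad\text{and}\quad\nabla v_n\to\nabla v\quad\text{strongly in }L^p(Q)\text{ for all }p<2.
\]
For some $\xi\in L^1(Q)$, the limit $(v,S,\xi,\vp,\mu)$ is a weak solution for $\eps=0$, with the number $\mathcal I_0$ from~\eqref{data} in the energy inequality.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop-limit}, it remains to bound $(\mu_n)_\Omega$ and to verify condition 3b. We write $e_n:=e_{\eps_n}(\vp_n)$. By~\eqref{MM}, $\||\vp_n(t)|-\beta\|_{L^2}\le C\eps_n^{1/2}$, so $|\vp|=\beta$ a.e. Testing~\eqref{sys-mu} with $\Phi\cdot\nabla\vp_n$, where $\Phi\in C^1(\bar\Omega)^3$ and $\Phi\cdot\vec n=0$, gives for a.e.\ $t$
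\begin{equation}\label{SE}
\int_\Omega(e_n\mathbb I-\eps_n\nabla\vp_n\otimes\nabla\vp_n):\nabla\Phi\,dx=\int_\Omega\vp_n\Div(\mu_n\Phi)\,dx.
\end{equation}

\step{Step 1: The mean value of the chemical potential.}
At a fixed time, let $\Phi=\nabla\psi$, where $\Delta\psi=M_r\vp_n-(M_r\vp_n)_\Omega$ and $\vec n\cdot\nabla\psi=0$. Then $\|\Phi\|_{C^1}\le C_r$. By~\eqref{phishift} and $|\vp_n|\le1$, we have $\|\vp_n-M_r\vp_n\|_{L^2}\le Cr^{1/2}$. Since the mean value of $\vp_n$ is conserved,
\[
\int_\Omega\vp_n\Div\Phi\geq\|\vp_n-(\vp_n)_\Omega\|_{L^2}^2-Cr^{1/2}=|\Omega|\big(\beta^2-(\vp_0)_\Omega^2\big)-Cr^{1/2}+o(1),
\]
uniformly in $t$. For a small fixed $r$ and large $n$, this is bounded below by a positive constant. Now \eqref{SE} and Poincar\'e's inequality give $|(\mu_n)_\Omega|\le C(1+\|\nabla\mu_n\|_{L^2})$. Hence $\mu_n\wto\mu$ in $L^2(0,T;H^1(\Omega))$ along a subsequence, and $\nabla\mu=\nabla\mu^0$.

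\step{Step 2: Separation from the singularities of $W$.}
At a fixed time, let $w\geq0$ solve $c_0w-\eps_n^2\Delta w=\eps_n|\mu_n|$ with Neumann boundary conditions. We subtract this equation from $W'(\vp_n)-\eps_n^2\Delta\vp_n=\eps_n\mu_n$ and test with $(\vp_n-\beta-w)_+$. Since $W'(y)\geq c_0(y-\beta)$ for $y\geq\beta$, we get $\vp_n\le\beta+w$. In the same way, $\vp_n\geq-\beta-w$. The Neumann heat semigroup satisfies $\|e^{s\Delta}\|_{L^6\to L^\infty}\le C(1+s^{-1/4})$, so
\[
\|w\|_{L^\infty}\le C\eps_n\|\mu_n\|_{L^6}\int_0^\infty e^{-c_0s}\big(1+(\eps_n^2s)^{-1/4}\big)\,ds\le C\eps_n^{1/2}\|\mu_n\|_{H^1}.
\]
Fix $\beta'\in(\beta,1)$. For large $n$ it follows that $|\vp_n(t)|\le\beta'$ whenever $\|\mu_n(t)\|_{H^1}\le\eps_n^{-1/4}$. By Step~1, the other times form a set of measure at most $C\eps_n^{1/2}$.

Choose $\tilde W$ as in Lemma~\ref{lem-Chen} with $\tilde W=W$ on $[-\beta',\beta']$. We apply that lemma at the times when $|\vp_n(t)|\le\beta'$, and the energy bound at the other times. Letting $n\to\infty$ and then $\tau\to0$, we conclude that
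\begin{equation}\label{discr}
\int_Q\big(\eps_n|\nabla\vp_n|^2-e_n\big)_+\,dx\,dt\to0.
\end{equation}

\step{Step 3: The Gibbs--Thomson relation.}
Along a subsequence, $e_n$ and $\eps_n\nabla\vp_n\otimes\nabla\vp_n$ converge weakly* in the dual of $L^1(0,T;C(\bar\Omega))$. Call the first limit $\lambda_t$. The second limit is positive semidefinite, and its trace is at most $\lambda_t$ by~\eqref{discr}. It therefore has the form $\Theta_t\lambda_t$ with $\Theta_t\geq0$ and $\Tr\Theta_t\le1$.

By~\eqref{MM} and lower semicontinuity, $\lambda_t\geq|\nabla\Psi(\vp(t))|=\frac\sigma{2\beta}|\nabla\vp(t)|$ for a.e.\ $t$. The function $\mathcal I$ in~\eqref{conv} equals $\lambda_t(\bar\Omega)$. Finally, we integrate~\eqref{SE} against a test function of $t$ and let $n\to\infty$. Using a countable dense set of fields $\Phi$, we obtain~\eqref{GT} for a.e.\ $t$.
\end{proof}

\begin{theorem}[Existence for $\eps=0$]\label{thm-sharp}
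Let $\eps=0$, and let Assumptions~\ref{as-sharp} and~\ref{as-data} hold. Then the sharp-interface system has a weak solution in the sense of Definition~\ref{def-weak}.
\end{theorem}
\begin{proof}
Let $0<\eps_n\to0$. By~\cite{Mod} there are $\vp_{0,n}\in H^1(\Omega;[-\beta,\beta])$ with $\vp_{0,n}\to\vp_0$ in $L^2(\Omega)$ and $\E_{\eps_n}(\vp_{0,n})\to\E_0(\vp_0)$. Theorem~\ref{thm-diffuse} provides weak solutions with data $(v_0,S_0,\vp_{0,n})$, and Theorem~\ref{thm-limit} applies to them with $\mathcal I_0=\E_0(\vp_0)$.
\end{proof}

\begin{remark}\label{rem-T}
If $f\in L^2_{\mathrm{loc}}([0,\infty);H^{-1}(\Omega)^3)$, then Theorems~\ref{thm-diffuse} and~\ref{thm-sharp} give solutions on $[0,\infty)$. One solves the $N$-th Galerkin problem on $(0,N)$ and takes diagonal subsequences in each limit passage.
\end{remark}

\section{Loss of the flow rule for a phase-dependent yield stress}\label{sec-counter}

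It is natural to ask whether Proposition~\ref{prop-limit} holds under Assumption~\ref{as-P}(1) alone. It does not. A thin film of a weak phase can sweep through a strong phase and relax its stress, while the film itself disappears in the limit.

\begin{theorem}\label{thm-counter}
Let $\Omega=\{9<|x|<11\}$ and $f=0$, and let Assumptions~\ref{as-mat}, \ref{as-W} and~\ref{as-sharp} hold. There is a potential $P=P(y,z)$ that satisfies Assumption~\ref{as-P}(1) and vanishes whenever $|z|\le1$ or $y=\beta$, and there are weak solutions for a sequence $\eps_n\to0$, with the following properties.
\begin{enumerate}
\item[(i)] The data satisfy~\eqref{data} with $v_0=0$, $\vp_0=\beta$ and $|S_0|=2$.
\item[(ii)] $v_n=0$, and $\vp_n\to\beta$ in $L^2(Q)$.
\item[(iii)] $|S_n|=1$ on $\Omega'\times(T/2,T)$ for a fixed non-empty open set $\Omega'\subseteq\Omega$.
\end{enumerate}
Consequently, no weak limit point of $S_n$ satisfies the stress law, or even the variational inequality~\eqref{EVI}, for the limiting velocity, phase field and initial value.
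\end{theorem}
\begin{proof}
For $v=0$ and $\vp=\beta$, inequality~\eqref{EVI} with time-independent $\tilde S$ close to $S_0$ forces $S(t)=S_0$. So the last assertion follows from (i)--(iii). We write $r=|x|$ and $\eps=\eps_n$, and we take $n$ large.

\step{Step 1: The phase field.}
Let $\vartheta_n=-\beta$ on $(-\infty,0]$, let it solve $\eps\vartheta_n'=(2W(\vartheta_n)+\eps)^{1/2}$ until it reaches $\beta$, and let it equal $\beta$ afterwards. The transition has length at most $2\eps^{1/2}$. Put $\vp_{0,n}:=\vartheta_n(|r-10|-\eps^{1/4})$. Then $\E_\eps(\vp_{0,n})\to4\pi\cdot200\,\sigma$.

Let $(\vp_n,\mu_n)$ be given by Lemma~\ref{lem-CH}(1) with $u=0$. It is radial by uniqueness. Since $\vp_n\in L^\infty(0,T;H^1)\cap C^{1/2}([0,T];(H^1)')$, one-dimensional interpolation shows that $\vp_n\in C^{1/8}([0,T];C(\bar\Omega))$. The energy does not increase, the mass is conserved, and $200/81<2.47$. Hence, for all $t$,
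\begin{equation}\label{TV}
\int_9^{11}|\partial_r\Psi(\vp_n(t))|\,dr\le2.47\,\sigma,\qquad c\,\eps^{1/4}\le d_n:=\int_\Omega(\beta-\vp_n(t))\,dx\le C\eps^{1/4}.
\end{equation}
Moreover, $|y-\beta|^2\le CW(y)$ if $\Psi(y)\geq\sigma/50$. Thus
\begin{equation}\label{bulk}
\|\vp_n(t)-\beta\|_{L^2(\{\Psi(\vp_n(t))\geq\sigma/50\})}\le C\eps^{1/2}.
\end{equation}
This controls $(\vp_n-\beta)_+$. Together with $d_n\to0$, it shows that $\vp_n(t)\to\beta$ in $L^2(\Omega)$, uniformly in $t$.

Define $y_\pm$ by $\Psi(y_-)=\sigma/8$ and $\Psi(y_+)=7\sigma/8$, and let $I^-:=[9.25,9.75]$ and $I^+:=[10.25,10.75]$. We claim that, along a subsequence, one interval $I\in\{I^-,I^+\}$ is swept by the film:
\begin{equation}\label{swept}
\text{for every }r\in I\text{ there is }t\le T/2\text{ with }\vp_n(r,t)\le y_+.
\end{equation}
Suppose this is false. Then for all large $n$ there are $r_n^\pm\in I^\pm$ with $\vp_n(r_n^\pm,t)>y_+$ for all $t\le T/2$. Steps~2 and~3 lead this to a contradiction.

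\step{Step 2: The film stays between $r_n^-$ and $r_n^+$.}
Let $t\le T/2$, and suppose that $\vp_n(r_*,t)\le y_-$ for some $r_*\in[r_n^-,r_n^+]$. By Step~1 there is $r_0\in(9,9.25)$ with $\Psi(\vp_n(r_0,t))\geq0.99\sigma$. For $r>r_n^+$, the variation along $r_0<r_*<r_n^+<r$ and~\eqref{TV} give
\[
\Big(0.99-\frac18\Big)\sigma+\frac34\sigma+\Big(\frac78\sigma-\Psi(\vp_n(r,t))\Big)\le2.47\,\sigma.
\]
A symmetric argument applies for $r<r_n^-$. Therefore
\begin{equation}\label{outside}
\Psi(\vp_n(r,t))\geq\sigma/50\quad\text{for }r\notin[r_n^-,r_n^+].
\end{equation}
If the minimum of $\vp_n(t)$ over $[r_n^-,r_n^+]$ were equal to $y_-$, then \eqref{bulk} would hold on all of $\Omega$, contradicting $d_n\geq c\eps^{1/4}$. This minimum is continuous in $t$ and equals $-\beta$ at $t=0$. So it stays below $y_-$, and \eqref{outside} holds for all $t\le T/2$.

\step{Step 3: A curved film cannot stay.}
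By~\eqref{CHenergy} there are times $t_n<T/2$ at which \eqref{sys-mu} holds and $\|\nabla\mu_n\|_{L^2}\le C$. In this step we evaluate everything at $t_n$. For compactly supported $\Phi$, we may replace $\vp_n$ by $\vp_n-\beta$ on the right-hand side of~\eqref{SE}.

First take such a field with $\Phi=x/3$ on $D:=\{9.25\le r\le10.75\}$. By \eqref{bulk} and~\eqref{outside}, $\int_\Omega(\vp_n-\beta)\Div\Phi=-d_n+O(\eps^{1/2})$. So \eqref{SE} gives $\|\mu_n\|_{L^2}\le C\eps^{-1/4}$, and hence
\begin{equation}\label{small}
\int_{\Omega\setminus D}|\mu_n|\,|\vp_n-\beta|\,dx\le C\eps^{1/4}.
\end{equation}

Divide $(9,9.25)$ and $(10.75,11)$ into many short intervals. By~\eqref{TV} and $\vp_n\to\beta$ in $L^2$, we find a subsequence and open intervals $J^-\subset(9,9.25)$, $J^+\subset(10.75,11)$ on which $\vp_n$ stays in a neighbourhood of $\beta$ where $W$ is convex. There $W'(\vp_n)(\vp_n-\beta)\geq W(\vp_n)$. Let $\zeta\geq0$ be smooth and supported in $\{r\in J^-\cup J^+\}$. Testing~\eqref{sys-mu} with $\zeta(\vp_n-\beta)$ gives
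\begin{equation}\label{noenergy}
\int_\Omega\zeta e_n\le\int_\Omega\zeta\mu_n(\vp_n-\beta)+\frac\eps2(\vp_n-\beta)^2\Delta\zeta\,dx\to0.
\end{equation}

Now take $\Phi=\chi(r)x/r^3$, where $\chi\in C_0^\infty((9,11);[0,1])$ equals $1$ on $[9.25,10.75]$ and $\chi'$ is supported in $J^-\cup J^+$. Then $\Div\Phi=\chi'/r^2$, and \eqref{SE} reads
\[
\int_\Omega\frac{2\chi}{r^3}\,\eps|\nabla\vp_n|^2=\int_\Omega\frac{\chi'}{r^2}\big(\eps|\nabla\vp_n|^2-e_n+\mu_n(\vp_n-\beta)\big)+\int_\Omega(\vp_n-\beta)\nabla\mu_n\cdot\Phi.
\]
The right-hand side tends to zero by Step~1, \eqref{small} and~\eqref{noenergy}. The Cauchy--Schwarz inequality and the energy bound then give $\int_D|\nabla\Psi(\vp_n)|\to0$. By Step~2, however, $\Psi(\vp_n)$ varies by at least $3\sigma/4$ on $[r_n^-,r_n^+]$. This contradiction proves~\eqref{swept}.

\step{Step 4: The stress.}
Let $a(y):=\big((\beta-y)_+/(y-y_+)\big)^8$ for $y>y_+$ and $a(y):=\infty$ otherwise. With the convention $\infty\cdot0=0$, the potential $P(y,z):=a(y)(|z|-1)_+$ has the stated properties. Put $s_{0,n}:=2$ where $\vp_{0,n}>y_+$ and $s_{0,n}:=1$ elsewhere, and define
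\[
s_n(r,t):=\max\Big\{1,\ s_{0,n}(r)-\int_0^ta(\vp_n(r,\tau))\,d\tau\Big\},\qquad E(x):=\sqrt{\frac32}\Big(\frac{x\otimes x}{r^2}-\frac{\mathbb I}3\Big),
\]
so that $|E|=1$. Since $\vp_n$ is $\frac18$-H\"older continuous in time, the integral diverges as $t$ approaches the first time at which $\vp_n(r,\cdot)$ reaches $y_+$ from above. Hence $s_n$ reaches $1$ before that time and is absolutely continuous in $t$.

The fields $S_n:=s_nE$ and $\xi_n:=-\partial_ts_n\,E$ therefore solve the stress law with $v_n=0$, and \eqref{EI} holds with equality. To check~\eqref{w-v}, note that the functional $\Phi\mapsto\int_Q\eta(\vp_n)S_n:\nabla\Phi+\vp_n\nabla\mu_n\cdot\Phi$ is invariant under $O(3)$. The $O(3)$-average of a solenoidal test field is radial, solenoidal and compactly supported, so it vanishes. Thus the functional is zero, and we have constructed weak solutions. Properties (i) and (ii) hold with $S_0=2E$, and (iii) follows from~\eqref{swept}.
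\end{proof}

\begin{remark}
Theorem~\ref{thm-counter} concerns the stability of the flow rule, and its data carry an interface that is invisible in $\vp_0$. It does not exclude that sharp-interface solutions with two different yield stresses exist in some other formulation, and we leave this question open. For $\eps>0$, potentials that violate Assumption~\ref{as-P}(2) are not covered by Theorem~\ref{thm-diffuse}. We also do not treat a mobility that vanishes with $\eps$, since our argument uses the $L^2$-bound on the capillary force $\vp\nabla\mu$.
\end{remark}

\end{document}
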